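\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\crefname{proposition}{Proposition}{Propositions}
\crefname{claim}{Claim}{Claims}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{Nearly sharp bounds for affine subspace statistics with odd intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda^*(d,s)$ be the limit, as $n\to\infty$, of the largest possible probability that a uniformly random $d$-flat in $\F_2^n$ contains exactly $s$ points of a given set. For odd $s$, this quantity was known in general only to lie between $0.2887$ and $1/2$.

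We prove that $0.3248<\lambda^*(d,s)\le 0.372+O(2^{-d})$ for every odd $s<2^d$. Since $\lambda^*(d,1)$ tends to $1/e=0.3678\ldots$, the constant in the upper bound is within $0.0042$ of the best possible one. The lower bound carries over to subcubes and gives a negative answer to a question of Alon, Axenovich, and Goldwasser. We also prove that $\lambda^*(d,3)\le 0.35+O(2^{-d})$, so for large $d$ the minimum over $s$ is not attained at $s=1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $A\subseteq\F_2^n$ and count its points in a random $d$-flat, that is, a random affine subspace of dimension $d$. How likely can this count be to take a prescribed value $s$?

The model for such questions is the edge statistics conjecture of Alon, Hefetz, Krivelevich, and Tyomkyn \cite{AHKT}, proved in \cite{KST,FS,MMNT}. It says that in a large graph, a random set of $k$ vertices spans any prescribed number of edges other than $0$ and $\binom k2$ with probability at most $1/e+o_k(1)$. Alon, Axenovich, and Goldwasser \cite{AAG} posed the corresponding problem for subcubes of the hypercube, and Xu \cite{Xu} posed it for flats.

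For $n\ge d\ge1$ and $0\le s\le 2^d$, write $\lambda^*(n,d,s,A)$ for the proportion of $d$-flats $F\subseteq \F_2^n$ with $|F\cap A|=s$, and put
\[
  \lambda^*(d,s):=\lim_{n\to\infty}\ \max_{A\subseteq\F_2^n}\lambda^*(n,d,s,A).
\]
Using only the axis-parallel $d$-flats gives the \emph{hypercube statistics} constant $\lambda(d,s)$ of \cite{AAG}. Both limits exist, because the maxima do not increase with $n$. Applying a uniformly random invertible affine map to $A$ shows that
\begin{equation}\label{eq:compare}
  \lambda^*(d,s)\le\lambda(d,s).
\end{equation}

Two cases are well understood. If $0<s<2^d$ and $s=j2^k$ with $j$ odd, then a union of $j$ parallel flats \cite{AAG,Xu} gives
\begin{equation}\label{eq:parallel}
  \lambda^*(d,s)\ge\prod_{i=k+1}^d(1-2^{-i}),
\end{equation}
and Chao, Xu, and Zakharov \cite{CXZ} proved that this is tight up to $O(2^{-3k/2})$. They also proved that
\begin{equation}\label{eq:singleton}
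  \lambda^*(d,1)=(1-2^{-d})^{2^d-1},
\end{equation}
which decreases to $1/e$. For general odd $s$, much less was known. The lower bound \eqref{eq:parallel} tends to
\[
  \kappa:=\prod_{i\ge1}(1-2^{-i})=0.28878\ldots,
\]
while the best upper bound was $1/2$, due to Xu \cite[Theorem 1.3]{Xu}.

We begin with the lower bound. Alon, Axenovich, and Goldwasser \cite[Section 5]{AAG} asked for the infimum of $\lambda(d,s)$, and in particular whether it is asymptotically $\kappa$. Xu \cite[Corollary 1.6]{Xu} improved on $\kappa$ when $s\equiv\pm1\pmod 8$ by randomly thinning a union of flats. Thinning only one of the flats gives an improvement for every odd $s$.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and let $0<s<2^d$ be odd. Then
\[
  \lambda^*(d,s)\ge\frac{27}{64}\prod_{i=3}^d(1-2^{-i})>\frac98\,\kappa>0.3248.
\]
\end{proposition}

The case $s=3$ already follows from \eqref{eq:parallel} and \cite[Theorem 1.5]{Xu}.

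We turn to upper bounds. Xu's proof shows that a random flat contains an odd number of points of $A$ with probability at most $1/2+o(1)$. This statement is tight for a random set of density $1/2$, so parity alone cannot give more. By analogy with edge statistics, one expects the true bound to be $1/e+o(1)$ for all odd $s$. Our main result comes within $1.2\%$ of it.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $0<s<2^d$ be odd. Then
\[
  \lambda^*(d,s)\le 0.372+\frac{0.7}{2^d-1}.
\]
Consequently, together with \eqref{eq:singleton},
\[
  0.3678<\frac1e<\max_{s\text{ odd}}\lambda^*(d,s)\le0.372+o_d(1).
\]
\end{theorem}

The theorem is nearly tight for large values of $s$ as well, since $\lambda^*(d,s)\ge(1-2^{-k})/e$ whenever $s\equiv\pm1\pmod{2^k}$ by \cite[Corollary 1.6]{Xu}. It has no analogue for subcubes: there are odd $s$ with $\lambda(d,s)\ge2/3-o_d(1)$ \cite[Section 4]{AAG}.

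One might guess that $\lambda^*(d,s)$ is close to $1/e$ for every odd $s$. Our second result shows that it is not.

\begin{theorem}\label{thm:three}
For every $d\ge2$,
\[
  \lambda^*(d,3)\le0.35+\frac{0.555}{2^d-1}.
\]
In particular, $\lambda^*(d,3)<1/e<\lambda^*(d,1)$ for all $d\ge6$.
\end{theorem}

For even $s$ with $0<s<2^d$, the bound \eqref{eq:parallel} exceeds $2\kappa$. Also $\lambda^*(d,0)=\lambda^*(d,2^d)=1$ and $\lambda^*(1,1)=1/2$. So \eqref{eq:compare}, \cref{prop:lower}, and \cref{thm:three} give the following, which answers the second part of the question in \cite{AAG} in the negative.

\begin{corollary}
Taking infima over all $d\ge1$ and $0\le s\le2^d$, we have
\[
  \inf\lambda(d,s)\ge\frac98\,\kappa
  \qquad\text{and}\qquad
  0.3248<\frac98\,\kappa\le\inf\lambda^*(d,s)\le0.35.
\]
\end{corollary}

These results fall short of the expected sharp statement. We believe that $\max_{s\text{ odd}}\lambda^*(d,s)$ tends to $1/e$, but we could not remove the last $0.0042$. We also do not settle the conjecture of \cite{AAG} that $\lambda(d,1)\to1/e$.

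Both upper bounds come from cutting a random flat by a random hyperplane and conditioning in two different ways. Given the direction of the hyperplane, the two halves are independent and identically distributed. This fact underlies Xu's parity bound, and it is the basic step of the Gowers--Cauchy--Schwarz inequality used in \cite{CXZ}. Given the flat instead, the count in one half is a quadratic function of the hyperplane modulo $4$, which limits how the flat can split. The new step is to play these two facts against each other modulo $8$. We combine them in an explicit sum-of-squares inequality, in the style of Razborov's flag algebras \cite{Raz}. Flag algebras were applied to subcube statistics for particular $d\le4$ by Bodn\'ar and Pikhurko \cite{BP}. Here a single inequality covers all $d$ and all odd $s$, and it can be checked by hand.

\subsection{Paper Organization}
\cref{sec:prelim} contains the proof of \cref{prop:lower} and the lemmas on halves of flats. \cref{thm:main} is proved in \cref{sec:odd}, and \cref{thm:three} in \cref{sec:three}.

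\section{Preliminaries}\label{sec:prelim}

Throughout, $\phi:\F_2^d\to\F_2^n$ is a uniformly random affine map. That is,
\[
  \phi(u)=x+u_1v_1+\dots+u_dv_d,
\]
where $x,v_1,\dots,v_d$ are independent uniform elements of $\F_2^n$. The map $\phi$ fails to be injective with probability at most $\sum_{i=0}^{d-1}2^{i-n}<2^{d-n}$. Conditioned on being injective, its image is a uniformly random $d$-flat. Hence for every $A\subseteq\F_2^n$,
\begin{equation}\label{eq:sampling}
  \Bigl|\,\lambda^*(n,d,s,A)-\P\Bigl[\sum_{u\in\F_2^d}\one_A(\phi(u))=s\Bigr]\Bigr|\le2^{d-n}.
\end{equation}

\subsection{The lower-bound construction}

\begin{proof}[Proof of \cref{prop:lower}]
Write $s=4j+r$ with $r\in\{1,3\}$, so that $0\le j<2^{d-2}$. Let $\pi:\F_2^n\to\F_2^{d-2}$ be linear and onto. Pick a set $T\subseteq\F_2^{d-2}$ with $|T|=j$ and a point $t\in\F_2^{d-2}\setminus T$. Let $B$ contain each point of $\pi^{-1}(t)$ independently with probability $r/4$, and set
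\[
  A:=\pi^{-1}(T)\cup B.
\]

The linear part of $\pi\circ\phi$ is a uniformly random $(d-2)\times d$ matrix over $\F_2$. Exposing its rows one at a time, we see that $\pi\circ\phi$ is onto with probability
\[
  P:=\prod_{i=0}^{d-3}(1-2^{i-d})=\prod_{i=3}^d(1-2^{-i}).
\]
Suppose that $\phi$ is injective and $\pi\circ\phi$ is onto. Then the image $F$ of $\phi$ meets every fiber of $\pi$ in exactly four points. Thus $|F\cap A|=s$ if and only if $B$ contains exactly $r$ of the four points of $F\cap\pi^{-1}(t)$. For both values of $r$, this has probability $4\cdot\frac14\cdot(\frac34)^3=\frac{27}{64}$. It follows that
\[
  \E_B\,\lambda^*(n,d,s,A)\ge\frac{27}{64}\bigl(P-2^{d-n}\bigr).
\]
Choosing the best $B$ and letting $n\to\infty$ gives the first inequality. The second holds because $P>\frac83\kappa$.
\end{proof}

\subsection{Halves of a flat}

Let $\cL$ be the $\F_2$-vector space of all $2^{d+1}$ affine functions $\ell:\F_2^d\to\F_2$, including the two constant ones. For $g:\F_2^d\to\Z$ and $\ell\in\cL$, define
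\[
  X:=\sum_{u\in\F_2^d}g(u)
  \qquad\text{and}\qquad
  Y_\ell:=\sum_{u:\,\ell(u)=1}g(u).
\]
Then $X=Y_\ell+Y_{\ell+1}$ for every $\ell$. In our first lemma, $\ell$ is fixed and the flat is random.

\begin{lemma}\label{lem:reflection}
Let $f:\F_2^n\to\Z$ and $g=f\circ\phi$. For every nonconstant $\ell\in\cL$ and every family of vectors $w_y\in\R^m$ indexed by the possible values $y$ of $Y_\ell$,
\[
  \E_\phi\,\langle w_{Y_\ell},w_{Y_{\ell+1}}\rangle\ge0.
\]
\end{lemma}

\begin{proof}
Composing $\phi$ with an affine bijection of $\F_2^d$ does not change its distribution, so we may take $\ell(u)=u_d$. Condition on $v_1,\dots,v_{d-1}$. Now $Y_{\ell+1}$ is a function of $x$, and $Y_\ell$ is the same function of $x+v_d$. These two points are independent and uniform. So the conditional expectation of the inner product is the squared length of $\E[w_{Y_\ell}\mid v_1,\dots,v_{d-1}]$.
\end{proof}

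In our second lemma, the flat is fixed and $\ell$ is random. Define $\tau:\Z\to\Z$ by
\[
  \tau(y):=\begin{cases}
    3&\text{if }y\equiv0\pmod4,\\
    -1&\text{if }y\equiv2\pmod4,\\
    0&\text{if $y$ is odd.}
  \end{cases}
\]
We use the minimum distance of the second-order Reed--Muller code \cite[Chapter 13]{MS}: a function on a finite-dimensional $\F_2$-vector space that is given by a polynomial of degree at most $2$, and is not identically zero, is nonzero on at least a quarter of the space.

\begin{lemma}\label{lem:split}
Let $g:\F_2^d\to\Z$ be arbitrary and let $\ell\in\cL$ be uniformly random. Then
\[
  \E_\ell\,(-1)^{Y_\ell}\ge0
  \qquad\text{and}\qquad
  \E_\ell\,\tau(Y_\ell)\ge0.
\]
\end{lemma}

\begin{proof}
The set on which $\ell+\ell'=1$ is the symmetric difference of the corresponding sets for $\ell$ and $\ell'$. Therefore
\begin{equation}\label{eq:quadratic}
  Y_{\ell+\ell'}=Y_\ell+Y_{\ell'}-2\sum_{u:\,\ell(u)=\ell'(u)=1}g(u).
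\end{equation}
In particular, $\ell\mapsto Y_\ell\bmod2$ is linear. Its kernel $W$ contains at least half of $\cL$, which is the first inequality.

For $\ell\in W$, put $q(\ell):=Y_\ell/2\bmod2$. By \eqref{eq:quadratic}, we have $q(\ell+\ell')=q(\ell)+q(\ell')+b(\ell,\ell')$ for $\ell,\ell'\in W$, where
\[
  b(\ell,\ell'):=\sum_{u\in\F_2^d}g(u)\ell(u)\ell'(u)\bmod2
\]
is bilinear. If $\ell_1,\dots,\ell_r$ is a basis of $W$, it follows that
\[
  q\Bigl(\sum_it_i\ell_i\Bigr)=\sum_it_i\,q(\ell_i)+\sum_{i<j}t_it_j\,b(\ell_i,\ell_j).
\]
So $1+q$ has degree at most $2$ and takes the value $1$ at the origin. Hence $q$ vanishes on at least a quarter of $W$. The function $\tau(Y_\ell)$ equals $3$ where $q$ vanishes, $-1$ on the rest of $W$, and $0$ outside $W$. This proves the second inequality.
\end{proof}

The next lemma converts the two kinds of information into an upper bound.

\begin{lemma}\label{lem:certificate}
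Let $I$ be either $\Z$ or $\Z_{\ge0}$, let $f:\F_2^n\to I$, and let $g=f\circ\phi$. Let $S\subseteq\Z$. Suppose that a function $c:I\times I\to\R$, vectors $w_y\in\R^m$ for $y\in I$, and numbers $\Lambda,M$ satisfy the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every value of $\phi$, we have $\E_{\ell\in\cL}\,c(Y_\ell,Y_{\ell+1})\ge0$.
\item For all $y,y'\in I$, we have $c(y,y')\le M$ and
\[
  \one[y+y'\in S]+c(y,y')+\langle w_y,w_{y'}\rangle\le\Lambda.
\]
\end{enumerate}
Then $\P_\phi[X\in S]\le\Lambda+M/(2^d-1)$.
\end{lemma}

\begin{proof}
Let $\E'$ denote the average over nonconstant $\ell\in\cL$. The constant functions make up a $2^{-d}$ fraction of $\cL$. So for every $\phi$, condition (i) and the bound $c\le M$ give
\[
  0\le2^{-d}M+(1-2^{-d})\,\E'c(Y_\ell,Y_{\ell+1}),
\]
that is, $\E'c(Y_\ell,Y_{\ell+1})\ge-M/(2^d-1)$. Apply (ii) with $(y,y')=(Y_\ell,Y_{\ell+1})$, and average over $\phi$ and nonconstant $\ell$. We obtain
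\[
  \P_\phi[X\in S]\le\Lambda+\frac{M}{2^d-1}-\E'\,\E_\phi\,\langle w_{Y_\ell},w_{Y_{\ell+1}}\rangle.
\]
The subtracted term is nonnegative by \cref{lem:reflection}.
\end{proof}

\section{The odd $s$ case}\label{sec:odd}

\cref{thm:main} follows from a stronger statement, which allows arbitrary integer weights and only looks at the count modulo $8$.

\begin{proposition}\label{prop:mod8}
For every $f:\F_2^n\to\Z$,
\[
  \P\Bigl[\sum_{u\in\F_2^d}f(\phi(u))\equiv1\pmod8\Bigr]\le0.372+\frac{0.699}{2^d-1}.
\]
\end{proposition}

The following heuristic explains the choices in the proof. For a random set of density $2^{-d}$, the flat contains a Poisson number of points, and these choose their halves independently. If there are $2$ or $6$ such points, then the first inequality of \cref{lem:split} is an equality. If there are $3$ or $4$, then the second one is. We use exactly these four constraints.

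\begin{proof}
We apply \cref{lem:certificate} with $I=\Z$ and $S=1+8\Z$. Define
\[
  c(y,y'):=\begin{cases}
    0.699\,(-1)^y&\text{if }y+y'\equiv2\pmod8,\\
    0.142\,\bigl(\tau(y)+\tau(y')\bigr)&\text{if }y+y'\equiv3\pmod8,\\
    0.179\,\tau(y)&\text{if }y+y'\equiv4\pmod8,\\
    0.395\,(-1)^y&\text{if }y+y'\equiv6\pmod8,\\
    0&\text{otherwise.}
  \end{cases}
\]
Then $c\le0.699$. Once $\phi$ is fixed, the sum $Y_\ell+Y_{\ell+1}=X$ does not depend on $\ell$, so the same case of the definition applies for all $\ell$. Moreover, $\ell+1$ is uniform when $\ell$ is. Condition (i) therefore follows from \cref{lem:split}.

Let $w_y\in\R^3$ depend only on $y$ modulo $8$, with $1000\,w_y$ given by
\[
\begin{array}{c|rrr@{\qquad\qquad}c|rrr}
y&&&&y&&&\\\hline
0&319&519&0&4&319&-519&0\\
1&-496&-906&-63&5&-496&906&63\\
2&-558&-289&395&6&-558&289&-395\\
3&495&-410&592&7&495&410&-592
\end{array}
\]
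The rest of condition (ii) is the following claim.

\begin{claim}\label{claim:table}
Put $a(y,y'):=\one[y+y'\equiv1\pmod8]+c(y,y')$. For all $y,y'\in\Z$,
\[
  a(y,y')+\langle w_y,w_{y'}\rangle\le0.372.
\]
\end{claim}

\begin{proof}
Both terms depend only on $y$ and $y'$ modulo $8$. Both are symmetric in $y$ and $y'$: indeed, $(-1)^y=(-1)^{y'}$ when $y+y'$ is even, and $\tau(y)=\tau(y')$ when $4\mid y+y'$. Both are also unchanged when $4$ is added to each of $y$ and $y'$, because $w_{y+4}$ is obtained from $w_y$ by negating the last two coordinates. So it suffices to consider the twenty pairs $(y,y')$ and $(y,y'+4)$ with $0\le y\le y'\le3$. The exact values are as follows.
\[
\begin{array}{c|r|r|r@{\qquad}c|r|r|r}
(y,y')&a&\langle w_y,w_{y'}\rangle&\text{sum}&(y,y')&a&\langle w_y,w_{y'}\rangle&\text{sum}\\\hline
(0,0)&0&0.371122&0.371122&(0,4)&0.537&-0.167600&0.369400\\
(0,1)&1&-0.628438&0.371562&(0,5)&0&0.311990&0.311990\\
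(0,2)&0.699&-0.327993&0.371007&(0,6)&0.395&-0.028011&0.366989\\
(0,3)&0.426&-0.054885&0.371115&(0,7)&0&0.370695&0.370695\\
(1,1)&-0.699&1.070821&0.371821&(1,5)&-0.395&-0.578789&-0.973789\\
(1,2)&-0.142&0.513717&0.371717&(1,6)&0&0.039819&0.039819\\
(1,3)&0&0.088644&0.088644&(1,7)&0&-0.579684&-0.579684\\
(2,2)&-0.179&0.550910&0.371910&(2,6)&0&0.071818&0.071818\\
(2,3)&0&0.076120&0.076120&(2,7)&1&-0.628540&0.371460\\
(3,3)&-0.395&0.763589&0.368589&(3,7)&-0.699&-0.273539&-0.972539
\end{array}
\]
Every sum is less than $0.372$.
\end{proof}

Thus \cref{lem:certificate} applies with $\Lambda=0.372$ and $M=0.699$, and gives the proposition.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Given $A\subseteq\F_2^n$, let $f=s\cdot\one_A$. If $\sum_u\one_A(\phi(u))=s$, then $\sum_uf(\phi(u))=s^2$, which is $1$ modulo $8$ because $s$ is odd. By \eqref{eq:sampling} and \cref{prop:mod8},
\[
  \lambda^*(n,d,s,A)\le0.372+\frac{0.699}{2^d-1}+2^{d-n}.
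\]
This holds for every $A$, and the theorem follows as $n\to\infty$.
\end{proof}

\section{The $s=3$ case}\label{sec:three}

Scaling an integer-valued function changes the target value, so an argument that allows arbitrary weights cannot distinguish $s=3$ from $s=1$. To go below $1/e$, we use two properties of indicator functions. The count in each half is nonnegative, and the way three points split is known exactly.

\begin{proof}[Proof of \cref{thm:three}]
Given $A\subseteq\F_2^n$, we apply \cref{lem:certificate} with $f=\one_A$, $I=\Z_{\ge0}$, and $S=\{3\}$. Define
\[
  c(y,y'):=\begin{cases}
    0.54\,(-1)^y&\text{if }y+y'=2,\\
    -0.03\,\bigl(\tau(y)+\tau(y')\bigr)&\text{if }y+y'=3,\\
    0.177\,\tau(y)&\text{if }y+y'=4,\\
    0.555\,(-1)^y&\text{if }y+y'=6,\\
    0&\text{otherwise.}
  \end{cases}
\]
This function is symmetric and is at most $0.555$.

If $X\ne3$, then condition (i) follows from \cref{lem:split} as before. If $X=3$, then $g=\one_A\circ\phi$ is the indicator function of three distinct points of $\F_2^d$. Over $\F_2$, any three distinct points are affinely independent, so a uniformly random $\ell\in\cL$ takes independent uniform values on them. Hence $Y_\ell$ is binomial with parameters $3$ and $1/2$, and
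\[
  \E_\ell\,\tau(Y_\ell)=3\,\P[Y_\ell=0]-\P[Y_\ell=2]=0.
\]
The same holds for $Y_{\ell+1}$, so (i) holds with equality in this case.

Define $w_y\in\R^2$ by
\[
\begin{array}{c|cccccc}
y&0&1&2&3&4&6\\\hline
100\,w_y&(59,0)&(44,-83)&(-34,64)&(-95,0)&(-31,-49)&(-35,0)
\end{array}
\]
and let $w_y=0$ for $y=5$ and for $y\ge7$. Put
\[
  R(y,y'):=\one[y+y'=3]+c(y,y')+\langle w_y,w_{y'}\rangle.
\]
If one of $y,y'$ is $5$ or at least $7$, then $R(y,y')=0$, unless $\{y,y'\}=\{1,5\}$, in which case $R(y,y')=-0.555$. For the remaining pairs with $y\le y'$, the exact values of $10^4R(y,y')$ are
\[
\begin{array}{c|rrrrrr}
y\backslash y'&0&1&2&3&4&6\\\hline
0&3481&2596&3394&3495&3481&3485\\
1&&3425&3492&-4180&2703&-1540\\
2&&&3482&3230&3468&1190\\
3&&&&3475&2945&3325\\
4&&&&&3362&1085\\
6&&&&&&1225
\end{array}
\]
All entries are less than $3500$, so condition (ii) holds with $\Lambda=0.35$ and $M=0.555$. By \cref{lem:certificate} and \eqref{eq:sampling},
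\[
  \lambda^*(n,d,3,A)\le0.35+\frac{0.555}{2^d-1}+2^{d-n},
\]
and the bound follows as $n\to\infty$. For $d\ge6$, it is at most $0.35+0.555/63<0.359<1/e$, whereas $\lambda^*(d,1)>1/e$ by \eqref{eq:singleton}.
\end{proof}

\end{document}
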